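\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{url}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\RMod}{R\text{-}\mathbf{Mod}}
\newcommand{\ZMod}{\Z\text{-}\mathbf{Mod}}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}
\title{Final coalgebras over $R$-modules via maximal submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Final coalgebras via maximal submodules}
\institute{}
\maketitle

\begin{abstract}
The behaviours of linear weighted automata over a commutative ring $R$ form a final coalgebra in the category of $R$-modules, and one would like to know how long the iterative construction of such coalgebras takes.
Flynn-Connolly, Basold and Ford recently showed that $\omega\cdot 2$ steps can be too few for abelian groups.
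They also showed that, over a Noetherian ring of Krull dimension $n$, a finitary functor needs at most $\omega\cdot(n+2)$ steps if it preserves countable directed intersections and certain classes of generalised monomorphisms.
We give short proofs of both theorems.
For the upper bound, the choice of a maximal submodule replaces the use of torsion theories, localisation and length functions.
For the lower bound, a single criterion covers both the original counterexample and a new one, which is an affine functor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Linear weighted automata are coalgebras for functors on categories of modules, and their behaviours are the elements of a final coalgebra~\cite{bonchi12}.
The standard way to construct a final coalgebra for an endofunctor $F$ on the category $\RMod$ of $R$-modules is to form the chain
\begin{equation*}
0 \longleftarrow F0 \longleftarrow F^20 \longleftarrow F^30 \longleftarrow \cdots
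\end{equation*}
and to prolong it through the ordinals until a connecting map becomes invertible.
For the corresponding chain of a finitary set functor, this happens within $\omega\cdot2$ steps by a theorem of Worrell~\cite{worrell05}.
Ad\'amek, Milius and Moss~\cite{amm25} obtained the same bound for finitary functors preserving nonempty binary intersections, on locally finitely presentable categories with a descending chain condition.
Abelian groups do not satisfy that condition.

Flynn-Connolly, Basold and Ford~\cite{fbf26} proved two theorems about this situation.
The first~\cite[Theorem~3]{fbf26} exhibits a finitary functor on abelian groups that preserves binary intersections and does not converge in $\omega\cdot2$ steps.
The second~\cite[Theorem~4]{fbf26} gives the bound $\omega\cdot(n+2)$ over a Noetherian ring of Krull dimension $n$, under two preservation hypotheses on the functor.
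In this paper we reprove both, with unchanged hypotheses and conclusions, and without assuming any result of~\cite{fbf26}.

The original proof of the upper bound filters $\RMod$ by subcategories $\T_d$.
It shows that these are closed under submodules, quotients and extensions, and that their coreflectors commute with directed colimits.
It then builds an additive length function on the finitely generated modules of each $\T_d$ by localising at primes, and uses it to make certain descending chains of kernels stabilise.
We need none of these steps.
Given a finitely generated submodule of an inverse limit, we choose a \emph{maximal} submodule of it on which some limit projection is injective.
Maximality forces an annihilator to grow strictly, and hence a dimension to drop (Lemma~\ref{lem:key}).
Apart from the maximum condition, the only commutative algebra involved is Lemma~\ref{lem:dim}, which we prove in a few lines.

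The original proof of the lower bound embeds an auxiliary chain into the stages between $\omega$ and $\omega\cdot2$ and follows explicit tensors through it.
We assume convergence and derive a contradiction from the kernels of the limit projections, so that no infinite stage has to be computed.
The argument applies to the functor of~\cite{fbf26}, and also to
\begin{equation*}
X\longmapsto \Q/\Z\oplus(B\otimes X),\qquad\text{where } B=\Z\oplus\textstyle\bigoplus_{\N}\Q .
\end{equation*}

\paragraph{Related work.}
The closest work is~\cite{fbf26}, and we keep several of its ideas.
These are the induction over blocks of length $\omega$, the statement of Lemma~\ref{lem:key}, and the chain used in Lemma~\ref{lem:mono}, which is their amalgamated sum written in coordinates.
The functor $T$ of Section~\ref{sec:counterexample} is also theirs, as is the idea of activating it by an element of infinite order and then exploiting finite supports.
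Our contributions are the proof of Lemma~\ref{lem:key}, the reduction of the remaining argument to an inequality between dimensions of elements, and the criterion of Theorem~\ref{thm:lower} with its affine instance.

Testing injectivity of a connecting map on finitely generated subobjects goes back to Worrell~\cite{worrell05} and to Ad\'amek, Milius and Moss~\cite{amm25}.
The descending chain condition of the latter paper is studied for presheaf categories in~\cite{as26}.

On the algebraic side, our choice of a maximal submodule adapts the classical use of complements in Goldie's theory of uniform dimension, see~\cite{gw89}.
Lemma~\ref{lem:dim} is textbook material on dimension and associated primes~\cite{eisenbud95}.
Finer relations between descending chains and Krull dimension were found by Bass~\cite{bass71} and Gulliksen~\cite{gulliksen73}; we do not use them.

\section{Preliminaries}
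\label{sec:prelim}

This section fixes notation and records the few standard facts that we use.
Rings are commutative, unital and nonzero.
We write $X^{(\N)}$ for the module of finitely supported sequences in $X$.
Functors are not assumed to be additive.

\paragraph*{The final coalgebra chain.}
The final coalgebra chain of $F\colon\RMod\to\RMod$ has objects $V_0=0$, $V_{\alpha+1}=FV_\alpha$, and $V_\lambda=\lim_{\alpha<\lambda}V_\alpha$ for limit ordinals $\lambda$.
Its connecting maps $v_{\beta,\alpha}\colon V_\beta\to V_\alpha$ satisfy $v_{\beta+1,\alpha+1}=Fv_{\beta,\alpha}$, and they are the limit projections when $\beta$ is a limit ordinal.
Put $m_\alpha=v_{\alpha+1,\alpha}$. Then $m_{\alpha+1}=Fm_\alpha$ and
\begin{equation}
\label{eq:cone}
v_{\beta,\alpha+1}\circ m_\beta=Fv_{\beta,\alpha}\qquad(\alpha<\beta).
\end{equation}
The chain \emph{converges in $\alpha$ steps} if $m_\alpha$ is invertible.
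In that case $(V_\alpha,m_\alpha^{-1})$ is a final coalgebra, by the dual of Ad\'amek's theorem~\cite{adamek74}.

For $d\in\N$, \emph{block $d$} is the $\omega^{\mathrm{op}}$-chain $(V_{\omega\cdot d+k},m_{\omega\cdot d+k})_{k\in\N}$.
Its limit is $V_\lambda$ with $\lambda=\omega\cdot(d+1)$.
If $\ell_k\colon V_\lambda\to V_{\omega\cdot d+k}$ are the projections, then \eqref{eq:cone} reads
\begin{equation}
\label{eq:block}
\ell_{k+1}\circ m_\lambda=F\ell_k .
\end{equation}
So $m_\lambda$ is invertible exactly when $F$ preserves the limit of block $d$.

\paragraph*{Finitary functors and intersections.}
A functor $F$ is \emph{finitary} if it preserves directed colimits.
A module $X$ is the directed union of its finitely generated submodules.
Hence, for finitary $F$, each element of $FX$ lies in the image of $F\iota$ for some finitely generated submodule $\iota\colon M\hookrightarrow X$.
We say that $F$ \emph{preserves countable directed intersections of monomorphisms} if it preserves the limit of every $\omega^{\mathrm{op}}$-chain of monomorphisms.

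\paragraph*{The dimension of an element.}
Let $R$ be Noetherian of finite Krull dimension~$n$.
For a proper ideal $I$, the number $\dim R/I$ is the greatest length of a chain of primes containing $I$.
For a nonzero element $x$ of a module we put
\begin{equation*}
\dim x=\dim R/\Ann x\in\{0,\dots,n\}.
\end{equation*}

\begin{lemma}
\label{lem:dim}
\begin{enumerate}
\item[(a)] If $I\subseteq J$ are proper ideals, then $\dim R/J\le\dim R/I$. The inequality is strict if $I$ is prime and $I\ne J$.
\item[(b)] Every nonzero element has a nonzero multiple with prime annihilator.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A prime containing $J$ contains $I$. If $I$ is prime and $I\neq J$, then any chain of such primes can be lengthened by $I$.

(b) Among the nonzero multiples, choose $x$ with maximal annihilator.
If $rsx=0$ and $rx\neq0$, then $s\in\Ann(rx)=\Ann x$.
\qed
\end{proof}

By (a), a nonzero image of $x$ under a linear map has dimension at most $\dim x$.
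This applies in particular to nonzero multiples of $x$.
An injective map preserves annihilators, and therefore dimensions.

\section{$\omega\cdot2$ steps do not suffice}
\label{sec:counterexample}

In this section $R=\Z$.
We look for counterexamples of the form $G\oplus T$, where
\begin{equation*}
TX=(\Q\otimes X)^{(\N)}.
\end{equation*}
Recall that $1\otimes x$ vanishes in $\Q\otimes X$ exactly when $x$ has finite order.
So $TX$ is a $\Q$-vector space, and it is zero exactly when $X$ is torsion.
The role of $G$ is to produce an element of infinite order while keeping the finite stages torsion.
After that, $T$ obstructs convergence.

\paragraph*{Limits preserved by $T$.}
Because its elements have finite support, $T$ preserves few limits of chains.

\begin{lemma}
\label{lem:T}
If $T$ preserves the limit $(\ell_k\colon L\to A_k)_{k\in\N}$ of an $\omega^{\mathrm{op}}$-chain, then $\ker\ell_k$ is torsion for some $k$.
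\end{lemma}
\begin{proof}
Otherwise, choose $x_j\in\ker\ell_j$ of infinite order for every $j$.
Since $\ell_kx_j=0$ for $j\ge k$, the sequence $y_k=(1\otimes\ell_kx_j)_{j\in\N}$ belongs to $TA_k$.
The $y_k$ are compatible, so some $u\in TL$ satisfies $(T\ell_k)u=y_k$ for all $k$.
Take $j$ with $u_j=0$.
Then $1\otimes\ell_kx_j=0$ for all $k$, so every $T\ell_k$ kills the nonzero element $(1\otimes x_j,0,0,\dots)$ of $TL$.
This is impossible for a limit cone.
\qed
\end{proof}

\paragraph*{Producing an element of infinite order.}
A coalgebra $c\colon C\to GC$ has unfoldings $c_k\colon C\to G^k0$, defined by $c_0=0$ and $c_{k+1}=Gc_k\circ c$.

\begin{definition}
A functor $G\colon\ZMod\to\ZMod$ has \emph{unbounded torsion} if it sends torsion groups to torsion groups, and there are a coalgebra $c\colon C\to GC$ and a state $z\in C$ such that the orders of the elements $c_k(z)$ are unbounded.
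\end{definition}

\begin{example}
\label{ex:stream}
The stream functor $GX=\Q/\Z\oplus X$ has unbounded torsion.
Indeed, for the coalgebra $c\colon\Q\to G\Q$ with $c(x)=(x+\Z,x/2)$, the element $c_{k+1}(1)=(1,\tfrac12,\dots,\tfrac1{2^k})\in(\Q/\Z)^{k+1}$ has order $2^k$.
\end{example}

\begin{example}
\label{ex:Fp}
For a prime $p$, the group extension functor of~\cite{fbf26} is $F_pX=\bigoplus_{g\in X}X_g$.
Here $X_g=(X\oplus\Z)/\langle(g,-p)\rangle$ is the extension of $\Z/p\Z$ by $X$ obtained by adjoining an element $r_g$ with $pr_g=g$.
For $f\colon X\to Y$, the map $F_pf$ sends $X_g$ to $Y_{f(g)}$, acting as $f$ on $X$ and taking $r_g$ to $r_{f(g)}$.

If $X$ is torsion, so is $F_pX$, and the order of $r_g$ is $p$ times that of $g$.
For the coalgebra $c\colon\Z\to F_p\Z$ with $c(1)=r_1$ we have $c_{k+1}(1)=r_{c_k(1)}$, so $c_k(1)$ has order $p^k$.
Thus $F_p$ has unbounded torsion.
\end{example}

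\paragraph*{The counterexamples.}
The two observations above combine as follows.

\begin{theorem}
\label{thm:lower}
If $G$ has unbounded torsion, then the final coalgebra chain of $U=G\oplus T$ does not converge in $\omega\cdot2$ steps.
\end{theorem}
\begin{proof}
By induction on $k<\omega$, the group $V_k=G^k0$ is torsion and $TV_k=0$.
Put $L=V_{\omega\cdot2}$, with projections $p_k\colon L\to V_k$ and $\ell_k\colon L\to V_{\omega+k}$.
Suppose that $m=m_{\omega\cdot2}\colon GL\oplus TL\to L$ is invertible.
Then $U$ preserves the limit of block~$1$, and so does its direct summand $T$.
We contradict Lemma~\ref{lem:T} by finding an element of infinite order in every $\ker\ell_k$.

Take $c$ and $z$ as in the definition.
Finality of $L$ gives $h\colon C\to L$ with $h=m\circ Uh\circ\langle c,0\rangle$.
By \eqref{eq:cone} and induction, $p_kh=c_k$ for all $k$.
So $h(z)$ has infinite order, and $TL\ne0$.

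On $TL$, the map $p_{k+1}m=Up_k$ takes values in $TV_k=0$.
As this holds for all $k$, the nonzero torsion-free group $m(TL)$ lies in $\ker\ell_0$.
Finally, if $x\in\ker\ell_k$ has infinite order, then $u=(1\otimes x,0,0,\dots)\in TL$ has infinite order, and $\ell_{k+1}m(u)=(T\ell_k)u=0$ by \eqref{eq:block}.
So $m(u)$ is an element of infinite order in $\ker\ell_{k+1}$.
\qed
\end{proof}

For $G=F_p$ this is~\cite[Theorem~3]{fbf26}.
The stream functor gives a counterexample whose remaining properties are immediate.

\begin{corollary}
\label{cor:affine}
Let $B=\Z\oplus\Q^{(\N)}$.
The functor $X\mapsto\Q/\Z\oplus(B\otimes X)$ on $\ZMod$ is finitary and preserves binary intersections, but its final coalgebra chain does not converge in $\omega\cdot2$ steps.
\end{corollary}
\begin{proof}
The functor is $G\oplus T$ with $G$ from Example~\ref{ex:stream}, so Theorem~\ref{thm:lower} applies.
Since $B$ is torsion-free, hence flat, $B\otimes-$ preserves pullbacks as well as directed colimits.
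Adding a constant summand affects neither property.
\qed
\end{proof}

\section{Convergence after $\omega\cdot(n+2)$ steps}
\label{sec:convergence}

From now on $R$ is Noetherian of finite Krull dimension $n$.
We measure how close a linear map is to being injective by one number.

\begin{definition}
The \emph{level} of a linear map $f$ is
\begin{equation*}
\delta(f)=\min\{\dim x\mid 0\neq x\in\ker f\}\in\{0,\dots,n,\infty\},
\end{equation*}
where $\delta(f)=\infty$ if $f$ is injective.
We write $\M_d$ for the class of maps with $\delta(f)>d$.
\end{definition}

\begin{remark}
These are the classes $\M_d$ of~\cite{fbf26}.
There, $\T_d$ is the closure under filtered colimits of the finitely generated modules $N$ with $\dim R/\Ann N\le d$, and $f\in\M_d$ means that $\ker f$ has no nonzero submodule in $\T_d$.
A nonzero element of dimension at most $d$ generates a module in $\T_d$.
Conversely, all nonzero elements of a module in $\T_d$ have dimension at most $d$.
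For the modules $N$ this is Lemma~\ref{lem:dim}(a), and it passes to a filtered colimit because each element comes from some stage.
\end{remark}

The main result is the following.

\begin{theorem}[{\cite[Theorem~4]{fbf26}}]
\label{thm:main}
Let $R$ be a Noetherian ring of Krull dimension $n$. Suppose that a finitary functor $F\colon\RMod\to\RMod$ preserves
\begin{enumerate}
\item[(1)] countable directed intersections of monomorphisms, and
\item[(2)] the class $\M_d$ for each $0\le d\le n-1$.
\end{enumerate}
Then the final coalgebra chain of $F$ converges in $\omega\cdot(n+2)$ steps.
In particular, $V_{\omega\cdot(n+2)}$ carries a final coalgebra.
\end{theorem}

Over $\Z$, a map lies in $\M_0$ exactly when it is injective on the torsion subgroup, and the bound is $\omega\cdot3$.

The idea of the proof is that successor steps never lower the level of the connecting maps, while each limit step improves the lower bound on it by one.
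After $n+1$ limit steps the connecting maps are injective, and hypothesis~(1) finishes the construction.
We need one lemma for each kind of step.

\begin{lemma}
\label{lem:mono}
A functor $F$ satisfying (1) and (2) preserves monomorphisms, and $\delta(Ff)\ge\delta(f)$ for every linear map $f$.
\end{lemma}
\begin{proof}
Let $\iota\colon A\hookrightarrow X$ be a submodule, and write $\bar x$ for the class of $x$ in $X/A$.
The modules
\begin{equation*}
D_k=\Bigl\{(x,y)\in X\oplus(X/A)^{(\N)}\Bigm| y_j=0\text{ for }j<k,\ \ \textstyle\sum_jy_j=\bar x\Bigr\}
\end{equation*}
form a descending chain with intersection $A\oplus0\cong A$.
The inclusion $A\to D_k$ equals $s_k\iota$, where $s_k\colon X\to D_k$ sends $x$ to $(x,y)$ with $y_k=\bar x$ and all other $y_j=0$.
By~(1), the maps $Fs_k\circ F\iota$ are jointly injective, so $F\iota$ is injective.

This proves the inequality when $\delta(f)=\infty$.
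For $1\le\delta(f)\le n$ it is~(2) with $d=\delta(f)-1$, and for $\delta(f)=0$ there is nothing to prove.
\qed
\end{proof}

\begin{lemma}
\label{lem:key}
Let $(\ell_k\colon L\to A_k)_{k\in\N}$ be the limit of an $\omega^{\mathrm{op}}$-chain whose maps $A_{k+1}\to A_k$ all have level at least $d$, where $0\le d\le n$.
For every finitely generated submodule $M\subseteq L$ there is an $i$ with $\delta(\ell_i|_M)\ge d+1$.
\end{lemma}
\begin{proof}
Consider the submodules of $M$ on which at least one projection is injective.
The zero submodule is one of them and $M$ is Noetherian, so there is a maximal one, $C$.
Fix $i$ such that $\ell_i$ is injective on $C$.

Let $0\ne x\in M$ with $\ell_ix=0$. We must show that $\dim x>d$.
Passing to a nonzero multiple cannot raise the dimension, so by Lemma~\ref{lem:dim}(b) we may assume that $\Ann x$ is prime.
Let $j$ be least such that $y=\ell_jx$ is nonzero.
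Then $j>i$, and $y$ is killed by $A_j\to A_{j-1}$, so $\dim y\ge d$.

Since $x\notin C$, maximality shows that $\ell_j$ kills some nonzero element $c+rx$ of $C+Rx$.
As $\ell_i$ factors through $\ell_j$, we get $0=\ell_i(c+rx)=\ell_ic$, whence $c=0$.
Thus $rx\ne0$ and $ry=0$, so $\Ann x\subsetneq\Ann y$.
Lemma~\ref{lem:dim}(a) now gives $\dim x>\dim y\ge d$.
\qed
\end{proof}

\begin{example}
The gain of one cannot be improved.
Take the chain of quotient maps $\Z/p^{k+1}\Z\to\Z/p^k\Z$, all of level $0$, and let $M$ be the copy of $\Z$ in its limit.
Each $\ell_i|_M$ has kernel $p^i\Z$, and so has level exactly $1$.
\end{example}

\begin{proof}[of Theorem~\ref{thm:main}]
We show by induction on $d=0,\dots,n+1$ that all maps of block $d$ have level at least $d$.
This is trivial for $d=0$.

Assume it for some $d\le n$.
Put $\lambda=\omega\cdot(d+1)$, let $\ell_k$ be the projections from $V_\lambda$ to block $d$, and let $0\ne x\in\ker m_\lambda$.
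Since $F$ is finitary, $x=(F\iota)y$ for some finitely generated submodule $\iota\colon M\hookrightarrow V_\lambda$ and some nonzero $y\in FM$.
Lemma~\ref{lem:key} provides an $i$ with $\delta(\ell_i\iota)\ge d+1$.
By \eqref{eq:block},
\begin{equation*}
F(\ell_i\iota)\,y=\ell_{i+1}m_\lambda x=0 .
\end{equation*}
By Lemma~\ref{lem:mono}, $F\iota$ is injective and $F$ does not lower levels, so
\begin{equation*}
\dim x=\dim y\ \ge\ \delta\bigl(F(\ell_i\iota)\bigr)\ \ge\ \delta(\ell_i\iota)\ \ge\ d+1 .
\end{equation*}
Hence $\delta(m_\lambda)\ge d+1$.
The maps of block $d+1$ are the $F^km_\lambda$, and they satisfy the same bound by Lemma~\ref{lem:mono}.
This completes the induction.

No element has dimension greater than $n$, so block $n+1$ consists of monomorphisms.
By~(1), $F$ preserves its limit, which says that $m_{\omega\cdot(n+2)}$ is invertible.
\qed
\end{proof}

\section{Conclusion}

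We have reproved the two bounds of~\cite{fbf26} by elementary arguments.
The upper bound rests on the maximum condition and on the fact that enlarging a prime ideal lowers dimension.
The lower bound needs only a functor with unbounded torsion, and it already holds for an affine functor with a flat coefficient group.

We have not addressed whether the bound $\omega\cdot(n+2)$ is attained for every $n$ under the hypotheses of Theorem~\ref{thm:main}.
Another question is whether the theorem has a counterpart for semimodules, as suggested in~\cite{fbf26}.
Since Lemma~\ref{lem:key} involves neither localisation nor length, its proof may be a convenient starting point there.

\end{document}
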